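\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\G}{{\mathbf G}}
\renewcommand{\P}{{\mathbf P}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title[Unramified Brauer group of a product of three norms]{The unramified Brauer group of a product of three quadratic norms, by generic splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colliot-Th\'el\`ene determined the unramified Brauer group of the variety $(x^2-ay^2)(z^2-bt^2)(u^2-abw^2)=c$ and showed that the quaternion algebra $(x^2-ay^2,b)$ generates it modulo constants. We give a short proof which does not use the theory of algebraic tori. A change of variables shows that the generic splitting field of this algebra is purely transcendental over the function field of a quadric surface. Witt's theorem on conics then forces the algebra to be a generator.
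\end{abstract}

\maketitle

\section*{Introduction}

Let $F$ be a field of characteristic zero and let $a,b,c\in F^\times$. Let $Y$ be the affine $F$-variety
$$(x^2-ay^2)(z^2-bt^2)(u^2-abw^2)=c,$$
and let $Z$ be a smooth compactification of $Y$. One wants to know the quotient $\Br(Z)/\Br(F)$, with explicit representatives, without constructing $Z$.

The answer is due to Colliot-Th\'el\`ene \cite[Th\'eor\`eme 4.1]{CT}. The quotient has order $2$ if $F(\sqrt a,\sqrt b)$ has degree $4$ over $F$, it is trivial otherwise, and it is generated by the quaternion algebra
$$\alpha=(x^2-ay^2,b).$$
De la Bret\`eche and Browning \cite{BB} used this to count the failures of the Hasse principle in this family.

\medskip

The difficulty is to show that there are no other classes. In \cite{CT}, the variety $Y$ is viewed as a principal homogeneous space of a torus $Q$. Equivariant compactifications and \cite[Lemme 2.1]{CTHS} reduce the question to $Q$. The formula of \cite[Prop.~9.5]{flasque} expresses the unramified Brauer group of $Q$ by the cohomology of its character lattice. That cohomology is found by comparing $Q$ with the norm one torus of the biquadratic extension.

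Bayer-Fluckiger and Parimala \cite{BP} extended the result to products of norms from cyclic extensions of prime degree (see also \cite{BL}). They make the same two reductions, and compute the cohomology of the lattice by Poitou--Tate duality over an auxiliary number field.

\medskip

This note gives a proof which needs none of these steps. We split $\alpha$ generically, by writing $x^2-ay^2$ as a norm $p^2-bq^2$. The first factor of the equation is then absorbed by the second (\S 2). What remains is a product of two norms, which is birational to a cone over a quadric and has only constant unramified classes (\S 1). So every unramified class of $Y$ becomes constant on the conic of $\alpha$. By Witt's theorem it is a constant plus a multiple of $\alpha$ (\S 3).

Passing to an auxiliary variety which kills a Brauer class and decomposes as a product is an idea from the descent method of Colliot-Th\'el\`ene and Sansuc \cite{descente}, familiar from Ch\^atelet surfaces \cite{CTSSD}. The steps kept from \cite{CT} are listed in Remark \ref{credit}.

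\medskip

All fields have characteristic zero. For a finitely generated extension $E/k$, the group $\Br_{nr}(E/k)$ consists of the classes in $\Br(E)$ with trivial residue at every discrete valuation $v$ of $E$, of rank one and trivial on $k$. For $f\in E^\times$ and $b\in k^\times$, the residue of $(f,b)$ at $v$ is the square class of $b^{v(f)}$ in the residue field. Classes coming from $\Br(k)$ are called constant, and a quotient by $\Br(k)$ means the quotient by these classes. We use three general facts.

\smallskip

(A) The group $\Br_{nr}(E/k)$ is functorial for $k$-embeddings of fields, and a purely transcendental extension of $E$ induces an isomorphism on it. It equals $\Br(X)$ for any smooth proper $k$-variety $X$ with function field $E$ \cite[\S 6.2]{book}.

\smallskip

(B) Let $X$ be a smooth, projective, geometrically integral $k$-variety. With $\ov X=X\times_k\ov k$ and $g=\Gal(\ov k/k)$, there is an exact sequence \cite[(1.5.0)]{descente}
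$$\Pic X\to(\Pic\ov X)^g\to\Br k\to\ker[\Br X\to\Br\ov X]\to H^1(g,\Pic\ov X).$$

\smallskip

(C) Let $E$ be a field, let $f,b\in E^\times$, and let $C$ be the conic $p^2-bq^2=f$ over $E$. The kernel of $\Br(E)\to\Br(E(C))$ is generated by $(f,b)$ (Witt \cite{Witt}; see \cite[Thm.~5.4.1]{GS}).

\section{Products of two quadratic norms and quadric surfaces}

For $a,b,d$ nonzero elements of a field $k$, let $V_d\subset\A^4_k$ be given by
$$(z^2-bt^2)(u^2-abw^2)=d.$$
Over an algebraic closure, $V_d$ is isomorphic to $\G_m^3$ and $Y$ to $\G_m^5$, so both varieties are smooth and geometrically integral.

The next statement amounts to the classical computation of the Brauer group of a quadric surface (see \cite[Prop.~2.1]{intro}). We include its proof.

\begin{prop}\label{two}
If $a$ is not a square in $k$, the map
$$\Br(k)\to\Br_{nr}(k(V_d)/k)$$
is bijective.
\end{prop}

\begin{proof}
The involution $(u,w)\mapsto (u,w)/(u^2-abw^2)$ replaces $u^2-abw^2$ by its inverse. It thus identifies $V_d$ with a dense open set of the affine cone over the smooth quadric $S\subset\P^3_k$ given by
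$$z^2-bt^2=d(u^2-abw^2).$$
By (A), we have $\Br_{nr}(k(V_d)/k)=\Br(S)$. Since $\ov S\simeq\P^1\times\P^1$, the group $\Br(\ov S)$ is zero and the two rulings form a basis of $\Pic(\ov S)$, permuted by $g$.

Take $\sigma\in g$ with $\sigma(\sqrt a)=-\sqrt a$. It changes the sign of exactly one of $\sqrt b$ and $\sqrt{ab}$. The line $z=\sqrt b\,t$, $u=\sqrt{ab}\,w$ of $\ov S$ and its image under $\sigma$ are therefore distinct and coplanar, so $\sigma$ exchanges the rulings. Hence $\Pic(\ov S)^g$ is generated by their sum, the class of a plane section, which comes from $\Pic(S)$. Moreover $H^1(g,\Pic(\ov S))=0$, as for any permutation lattice. Now apply (B).
\end{proof}

\section{The generic splitting field of the quaternion algebra}

We return to the $F$-variety $Y$ of the introduction. Let $L$ be the function field of the conic
$$p^2-bq^2=x^2-ay^2$$
over $F(Y)$.

\begin{prop}\label{split}
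The field $L$ is $F$-isomorphic to a purely transcendental extension of $F(V_c)$.
\end{prop}

\begin{proof}
Let $W\subset Y\times\A^2$ be defined by the equation of the conic, and let $U\subset\A^4_F$ be defined by
$$p^2-bq^2=x^2-ay^2\neq0.$$
Then $W$ is the subvariety of $U\times\A^4$ with equation
$$(p^2-bq^2)(z^2-bt^2)(u^2-abw^2)=c.$$
The substitution
$$z'=pz+bqt,\qquad t'=qz+pt$$
has determinant $p^2-bq^2$, which is invertible on $U$. It turns this equation into
$$(z'^2-bt'^2)(u^2-abw^2)=c.$$
Thus $W\simeq U\times_F V_c$, and $L=F(W)=F(U\times_FV_c)$. Finally $U$ is $F$-rational, with coordinates $x-p$, $y$, $q$, because its equation reads
$$(x-p)(x+p)=ay^2-bq^2.\qedhere$$
\end{proof}

\section{The unramified Brauer group of the product of three norms}

\begin{thm}[Colliot-Th\'el\`ene]\label{main}
Let $Z$ be a smooth compactification of the variety
$$Y:\quad (x^2-ay^2)(z^2-bt^2)(u^2-abw^2)=c$$
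over a field $F$ of characteristic zero, where $a,b,c\in F^\times$.

{\rm (i)} If none of $a$, $b$, $ab$ is a square in $F$, then $\Br(Z)/\Br(F)\simeq\Z/2$. Otherwise $\Br(Z)/\Br(F)=0$.

{\rm (ii)} The class $\alpha=(x^2-ay^2,b)\in\Br(F(Y))$ lies in $\Br(Z)$ and generates $\Br(Z)/\Br(F)$.
\end{thm}

\begin{proof}
Write $N_1,N_2,N_3$ for the three factors, in the order displayed. By (A), we have $\Br(Z)=\Br_{nr}(F(Y)/F)$.

\medskip

\emph{The class $\alpha$ is unramified.} Let $v$ be a discrete valuation of $F(Y)$, trivial on $F$, with residue field $\kappa$. If $v(N_1)$ is even, the residue of $\alpha$ is trivial. If $v(N_1)$ is odd, then so is $v(N_2)$ or $v(N_3)$, since $v(c)=0$. For $e\in F^\times$, an element $r^2-es^2$ can have odd valuation only if $e$ is a square in $\kappa$; otherwise its valuation is $2\min(v(r),v(s))$. So $a$ and one of $b$, $ab$ are squares in $\kappa$. Then $b$ is a square in $\kappa$, and the residue is again trivial.

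\medskip

If one of $a$, $b$, $ab$ is a square in $F$, one factor $N_i$ is a product of two independent linear forms. Solving the equation for one of them shows that $Y$ is $F$-rational, and (A) gives the theorem. From now on, none of $a$, $b$, $ab$ is a square in $F$.

\medskip

\emph{The class $\alpha$ generates.} Let $\beta\in\Br_{nr}(F(Y)/F)$. Its image in $\Br(L)$ lies in $\Br_{nr}(L/F)$. By Proposition \ref{two}, Proposition \ref{split} and (A), both maps
$$\Br(F)\to\Br_{nr}(F(V_c)/F)\to\Br_{nr}(L/F)$$
are bijective. There is thus $\beta_0\in\Br(F)$ such that $\beta-\beta_0$ vanishes in $\Br(L)$. By (C), the class $\beta-\beta_0$ is $0$ or $\alpha$.

\medskip

\emph{The class $\alpha$ is not constant.} Put $k=F(x,y)$; in this field $a$ is still not a square. The generic fibre of $(x,y):Y\to\A^2_F$ is the $k$-variety $V_{c/N_1}$, so $\Br(k)\to\Br(F(Y))$ is injective by Proposition \ref{two}. It is therefore enough to see that $(x^2-ay^2,b)\in\Br(k)$ does not come from $\Br(F)$. Its residue along the integral curve $x^2-ay^2=0$ is the square class of $b$ in $F(\sqrt a)(y)$. This class is nontrivial, because neither $b$ nor $ab$ is a square in $F$.

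\medskip

Since $2\alpha=0$, both (i) and (ii) follow.
\end{proof}

\begin{rem}\label{credit}
The rational case, the parity argument showing that $\alpha$ is unramified, and the residue along $x^2-ay^2=0$ are taken from \cite[\S 4]{CT}. The passage from two norms to a quadric appears in \cite[Remarque 1.2]{CT}. Keeping a symbol nonzero by means of a quadric surface of nonsquare discriminant is a standard device; see the account of the Hassett--Pirutka--Tschinkel example in \cite[\S 3]{intro}.

The facts (A), (B) and (C) are all used in \cite{CT} as well. There, Witt's theorem is applied to a conic fibration with total space $Y$, and it bounds $\Br(Z)/\Br(F)$ from below. Here it is applied to a conic fibration with base $Y$, and it gives the bound from above, for which \cite{CT} appeals to the theory of tori.
\end{rem}

\end{document}
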